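\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cut}{\backslash\!\backslash}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\BdContract}{\textsc{BdContract}}
\newcommand{\BdHomotopy}{\textsc{BdHomotopy}}

\begin{document}

\title{Deciding homotopy of two curves on the boundary of a 3-manifold:\\ Membership in NP and co-NP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the following problem lies in NP $\cap$ co-NP: given a triangulated orientable 3-manifold $M$ and two closed curves on its boundary, decide whether they are freely homotopic in~$M$. The curves may cross themselves and may be compressed by straight-line programs. One certificate of polynomial size, depending only on~$M$, allows every such query to be answered in deterministic polynomial time. The case where one curve is constant was placed in PSPACE by Colin de Verdi\`ere and Parsa, and in NP by Chambers, Lazarus, de Mesmay, and Parsa. The main new ingredient is a proof that no homotopy has been overlooked, obtained by evaluating the Thurston norm in polynomially many covering spaces of degree at most four.
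\end{abstract}

\section{Introduction}

The algorithmic study of closed curves begins with two questions of Dehn: whether a curve is contractible, and whether two curves are freely homotopic. The first is the special case of the second in which one curve is constant. On a surface, both are solved in linear time~\cite{LR,EW}. In a 3-manifold, both are decidable; for free homotopy this is a theorem of Pr\'eaux~\cite{Pre}.

For curves on the boundary of a 3-manifold, the first question is much better understood than the second. Colin de Verdi\`ere and Parsa~\cite{CP} call it \BdContract. They solve it in polynomial space and $2^{O((m+n+t)^2)}$ time, for a manifold with $t$ tetrahedra and a curve with $n$ segments and $m$ self-crossings. Chambers, Lazarus, de Mesmay, and Parsa~\cite{CLMP} show that it is in NP, even for compressed curves, and solve it in $2^{O(t^3)}\poly(n)$ time. Both results rest on the Loop Theorem, by which embedded disks account for all contractible boundary curves.

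Disks do not account for free homotopy. Even when the boundary is incompressible, two different boundary curves can be homotopic through the interior. In a product $\Sigma\times I$ this happens to every curve, and the homeomorphism between the two ends can stretch lengths exponentially in~$t$. To certify a negative answer, one must exclude all singular annuli between the two curves.

\subsection{Our result}

We study the following problem; compressed curves are defined in Section~\ref{S:slp}.

\medskip\noindent\BdHomotopy$(n,t)$:\\
\textsc{Input}: A compact connected 3-manifold $M$ triangulated with $t$ tetrahedra; two compressed closed curves $c_1,c_2$ on $\partial M$ of total size~$n$, where $c_1$ is orientation-preserving.\\
\textsc{Question}: Are $c_1$ and $c_2$ freely homotopic in $M$?
\medskip

The condition on $c_1$ is void if $M$ is orientable. It also holds if $c_1$ is constant, so the problem contains the decision version of \BdContract{} for all 3-manifolds.

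\begin{Theorem}\label{T:main}
\BdHomotopy{} lies in NP $\cap$ co-NP. More precisely, every triangulated $M$ has a certificate, independent of the curves, that can be verified in $\poly(t)$ time. Given any certificate that passes verification, every instance on $M$ is decided in deterministic $\poly(n+t)$ time. In particular, the problem can be solved in polynomial space and $2^{\poly(t)}+\poly(n+t)$ time.
\end{Theorem}

We have found no earlier complexity bound for this problem with $M$ part of the input. By the theorem, it is not NP-hard unless NP $=$ co-NP. In contrast, deciding whether a curve bounds a surface of given genus is NP-complete~\cite{AHT}. In the last section we also recover the simple curve that the algorithm of~\cite{CP} outputs, within a smaller running time.

The certificate first cuts $M$ along spheres, disks, and annuli. In the resulting pieces that are handlebodies, homotopy is a question about free groups. For the other pieces we certify that, away from boundary tori, homotopy in the piece is the same as homotopy in its boundary. The idea is that a counterexample would give, in a small covering space, an annulus whose boundary is non-zero in homology. The Thurston norm detects such an annulus.

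Two things are not proved here. We do not compute the certificate in deterministic polynomial time; doing so would include a polynomial-time algorithm for unknot recognition. We also do not treat a pair of orientation-reversing curves in a non-orientable manifold.

\subsection{Related work}

\paragraph{Contractibility.}
The closest earlier work is~\cite{CLMP}. Our treatment of spheres and disks follows theirs, and adds conjugacy and a check that no disk is missing. For \BdContract{} alone, membership in co-NP is a fairly direct combination of their method with Lackenby's certificate of incompressibility~\cite{Lac}. The new content of Theorem~\ref{T:main} concerns two non-contractible curves.

\paragraph{Certifying that surfaces do not exist.}
Following an outline by Agol, Lackenby~\cite{Lac} certifies the Thurston norm, and with it the absence of spheres and disks. He has recently extended the result on disks to boundary patterns~\cite{Lac26}. Lackenby and Yazdi~\cite{LY} certify the unit ball of the norm when the first Betti number is bounded. We use their idea of checking linearity on a cone, but only need the null space, and so need no such bound. Haraway and Hoffman~\cite{HH} study the recognition of $I$-bundles and of non-hyperbolic manifolds. Certificates of hyperbolicity for links and for fibered manifolds are announced in~\cite{Lac26,Bar}; we do not use them.

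\paragraph{Compressed words and curves.}
We rely on algorithms for a fixed hyperbolic group~\cite{HLS,Loh21}. Our reduction of compressed words in graphs of groups is in the style of Haubold and Lohrey~\cite{HL}. The use of word equations for normal curves is due to Schaefer, Sedgwick, and \v{S}tefankovi\v{c}~\cite{SSS}.

\subsection{Outline}

Section~\ref{S:prelim} collects the results that we cite. Sections \ref{S:surf} and~\ref{S:cut} treat compressed curves on surfaces and the operation of cutting a manifold. Section~\ref{S:disks} removes spheres and disks. Section~\ref{S:rigid} gives the covering space argument, and Section~\ref{S:annuli} applies it after cutting along annuli. Section~\ref{S:closed} handles the one remaining family of manifolds. Section~\ref{S:proof} proves Theorem~\ref{T:main}, and Section~\ref{S:ext} returns to the Loop Theorem.

\section{Preliminaries and Notations}\label{S:prelim}

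\subsection{Complexity theory}

A \emphdef{homotopy test} for $M$ is a piece of data of size $\poly(t)$ with which a fixed deterministic polynomial-time algorithm decides whether two compressed curves on $\partial M$ are homotopic in~$M$.

A \emphdef{procedure} is a non-deterministic polynomial-time algorithm: it may guess, and it may reject. It is \emphdef{sound} if every accepting run has a correct output. It \emphdef{succeeds} on an input if some run accepts. Our goal is a sound procedure that outputs a homotopy test and always succeeds. Procedures will call each other polynomially many times, with bounded nesting depth.

\subsection{Compressed curves}\label{S:slp}

A \emphdef{straight-line program} is an acyclic grammar that generates one word. A \emphdef{compressed walk} is a walk in the 1-skeleton of a complex, given by such a program over the directed edges. A \emphdef{compressed curve} is a closed compressed walk. A PL curve is easily converted to this form.

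The following take polynomial time~\cite{Loh}: reversal, substitution, powers with binary exponents, lifting to a given finite cover, longest common prefixes, and finding the first occurrence of one word in another. One can also convert into a straight-line program a grammar whose rules may extract factors.

We use a theorem of Plandowski and Rytter~\cite{PR}. Given a system of word equations, and the length of each variable in binary, one can compute in polynomial time straight-line programs for a solution with these lengths, if one exists.

\subsection{Topological notation}

Manifolds are compact and PL, and they are orientable until Section~\ref{S:proof}. Closed curves are oriented, and their homotopies are free. We write $M\cut S$ for $M$ cut along~$S$.

A 3-manifold $N$ is \emphdef{admissible} if it is connected and irreducible, and its boundary is non-empty, incompressible, and contains no sphere. Finite covers of admissible manifolds are admissible. A boundary component is \emphdef{toral} if it is a torus.

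A \emphdef{plane} is a boundary component of the universal cover of~$N$; it is toral if it covers a torus. A non-contractible curve on $\partial N$ is described by a pair $(g,\Pi)$, where $g\ne1$ is a deck transformation stabilizing the plane~$\Pi$. Two curves are homotopic in $\partial N$ if their pairs are conjugate, and in $N$ if their elements $g$ are conjugate. The \emphdef{multiplicity} of a curve is the largest $k$ such that it is homotopic in $\partial N$ to a $k$th power.

\begin{Theorem}[Jaco--Shalen~\cite{JS}, Johannson~\cite{Joh}]\label{T:JSJ}
An admissible $N$ contains a \emphdef{characteristic submanifold} $W$ with the following properties.
\begin{enumerate}
\item Its frontier consists of incompressible tori, and of incompressible annuli that are not parallel to $\partial N$. Every essential embedded annulus or torus can be isotoped off the frontier.
\item Each component is an $I$-bundle meeting $\partial N$ in its horizontal boundary, or a Seifert space meeting $\partial N$ in fibered annuli and tori.
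\item If $g\neq1$ stabilizes two distinct planes, then the singular annulus that they determine is homotopic, as a map of pairs, into $(W,W\cap\partial N)$.
\end{enumerate}
\end{Theorem}

We count $I$-bundles over the annulus and the M\"obius band as Seifert components. If $N$ is an $I$-bundle over the torus or the Klein bottle, written $T^2\times I$ and $K\tilde\times I$, then $W=N$ counts as an $I$-bundle.

\begin{Lemma}\label{L:shape}
Let $N$ be admissible, and let $c_1,c_2$ be non-contractible boundary curves that are homotopic in $N$ but not in $\partial N$. Up to homotopy in $\partial N$, one of the following holds:
\begin{itemize}
\item[(i)] they lie in the horizontal boundary of an $I$-bundle of $W$, and are exchanged by the involution that swaps the ends of each fiber;
\item[(ii)] $c_1=f_1^k$ and $c_2=f_2^k$, where $f_1,f_2$ are fibers of a Seifert component, homotopic through an embedded vertical annulus.
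\end{itemize}
In particular, $c_1$ and $c_2$ have the same multiplicity.
\end{Lemma}
\begin{proof}
By Theorem~\ref{T:JSJ}, we may assume that the homotopy lies in a component $W_0$ of~$W$. If $W_0$ is an $I$-bundle, we get~(i), since each component of its horizontal boundary carries a subgroup of index at most two.

Let $W_0$ be Seifert. The fiber subgroup is normal, so if one curve is a power of a fiber, then so is the other, with the same exponent up to sign. A suitable embedded arc in the base realizes this sign, and we get~(ii). Otherwise both curves lie on tori of $\partial N$. The base orbifold cannot be hyperbolic, because its peripheral subgroups would then form a malnormal family, and the curves would be homotopic in $\partial N$. This leaves $W_0=N=T^2\times I$ and $W_0=N=K\tilde\times I$, which count as $I$-bundles.
\end{proof}

\begin{Fact}\label{F:na}
A non-Abelian subgroup of the fundamental group of a hyperbolic surface is not covered by the conjugates of finitely many cyclic subgroups.
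\end{Fact}
Indeed, if $u$ and $v$ do not commute, then the axes of the elements $u^jv^j$ accumulate, whereas the lifts of finitely many closed geodesics do not.

\subsection{Normal surfaces and the Thurston norm}

Normal surfaces are given by their coordinates in binary. The \emphdef{weight} of a surface is its number of intersections with the 1-skeleton. Given isometries between subintervals of $\{1,\dots,w\}$, the \emphdef{orbit-counting algorithm} of Agol, Hass, and Thurston~\cite{AHT} finds their orbits, and sums piecewise constant weights over them, in time polynomial in $\log w$ and the size of the data. In particular, it finds the components of a normal surface and their topological types.

\begin{Theorem}\label{T:normal}
Let $M$ have $t$ tetrahedra.
\begin{itemize}
\item[(a)] If $M$ is reducible, it has a normal sphere of weight $2^{O(t)}$ that contains a quadrilateral. Crushing any normal sphere with a quadrilateral takes polynomial time, removes a tetrahedron, and preserves the triangulated boundary. It changes $M$ only by cutting along spheres, capping off with balls, and deleting closed components. \textup{(\cite{JR,Bur}; see \cite[proof of Proposition~1]{CLMP}.)}
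\item[(b)] If $M$ is irreducible, there are $O(t)$ disjoint normal disks that cut it into manifolds with incompressible boundary. Each is a vertex surface, and so has weight $2^{O(t)}$. \textup{(\cite[Section~6]{JT}, \cite{HLP}.)}
\item[(c)] If $M$ is admissible, the annuli in the frontier of $W$ fall into $O(t)$ parallel classes. The union of one annulus from each class is isotopic to a normal surface of weight $2^{O(t^2)}$. \textup{(This is the bound on canonical annuli in \cite[Section~2]{Mij}.)}
\end{itemize}
\end{Theorem}

The \emphdef{Thurston norm} $x(z)$ of $z\in H_2(N,\partial N;\Z)$ is the minimum of $\sum\max(0,-\chi(S_i))$ over embedded oriented surfaces representing $z$, where the $S_i$ are the components. It extends to a seminorm, which is the maximum of finitely many integral linear forms~\cite{Thu}.

\begin{Theorem}[Lackenby {\cite[Theorems 1.5 and 1.6]{Lac}}]\label{T:lac}
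The following problems are in NP.
\begin{itemize}
\item[(a)] Given a triangulated 3-manifold, an integral 1-cocycle, and an integer $k$, the last two in binary, decide whether the dual class has Thurston norm exactly~$k$.
\item[(b)] Given a closed triangulated 3-manifold with positive first Betti number, decide whether it is irreducible.
\end{itemize}
\end{Theorem}

A connected manifold with non-empty boundary and no boundary sphere is admissible if and only if its double is irreducible. So (b) lets us certify admissibility.

\section{The Case of Surfaces}\label{S:surf}

\begin{Proposition}\label{P:surf}
Given a cellulated closed surface, we can decide in polynomial time whether two compressed curves are homotopic. Given an explicit non-contractible loop $a$ and a compressed loop $c$ with the same basepoint, we can find in polynomial time the integer $k$ with $c\simeq a^k$, if it exists. Its absolute value is at most a polynomial times the length of~$c$.
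\end{Proposition}
\begin{proof}
In genus at most one, use homology. In genus $g\ge2$, let $\Gamma$ be the genus-two surface group, and let $H$ be the kernel of a surjection $\phi\colon\Gamma\to\Z/(g-1)$. Using canonical systems of loops~\cite{LPVV}, identify the fundamental group of the surface with $H$, so that edges become words of polynomial length.

In the fixed hyperbolic group $\Gamma$, the algorithms of~\cite{HLS} decide conjugacy of compressed words $u$ and $v$ in polynomial time. They also compute a conjugator $y$ and generators $z_i$ of the centralizer of~$u$. The words are conjugate in $H$ if and only if $\phi(y)$ lies in the subgroup generated by the $\phi(z_i)$.

Finding $k$ is the compressed power problem in $\Gamma$, which takes polynomial time~\cite[Theorem~6]{Loh21}. The bound on $k$ holds because translation lengths in $\Gamma$ are bounded away from zero.
\end{proof}

\begin{Proposition}\label{P:reduce}
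The following can be done in polynomial time.
\begin{itemize}
\item[(a)] Let $Y$ consist of disjoint closed surfaces and of extra edges, called \emphdef{links}, attached at their vertices. Given a compressed curve in $Y$, find a homotopic compressed curve in one of the surfaces, or report that there is none. Given two curves for which there is none, decide whether they are homotopic.
\item[(b)] Let $a$ be a family of disjoint non-contractible simple cycles on a closed surface $\Sigma$. Given a compressed curve on $\Sigma$, find a homotopic compressed curve in $\Sigma\cut a$, or report that there is none.
\end{itemize}
\end{Proposition}
\begin{proof}
In (b), thicken each cycle to an annulus crossed by a single edge, again called a link. In both cases we have a graph of spaces. A walk has the form $s_0e_1s_1\cdots e_ks_k$, where the $e_i$ are links and the \emph{syllables} $s_i$ are walks in vertex spaces. It is \emph{reduced} if it projects to a geodesic of the Bass--Serre tree.

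We go through the rules of the program and compute a homotopic reduced walk for each non-terminal. We store it as a word in links and \emph{names} of syllables, where a name refers to a compressed walk. These words are built by concatenation and extraction of factors. In (a), we keep a single name for each homotopy class of syllables, by comparing each new syllable and its reverse with the old ones using Proposition~\ref{P:surf}.

For a rule $Z\to UV$, let $j$ be the number of tree edges along which the geodesics of $U$ and $V$ backtrack.
\begin{itemize}
\item In (a), $j=0$ unless the middle syllable is a contractible loop. If it is, delete the end syllables of $U^{-1}$ and $V$; then $j$ is the number of links in their longest common prefix.
\item In (b), consider the subwalk from the $i$th last link of $U$ to the $i$th link of~$V$. We have $j\ge i$ if and only if these links are opposite and the subwalk is homotopic to a power of the cycle at its endpoint. Proposition~\ref{P:surf} and binary search give $j$ and the exponent.
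\end{itemize}
The reduced walk for $Z$ consists of a prefix of $U$, one new syllable, and a suffix of~$V$. The new syllable is a product of two old ones and, in (b), a power of a cycle. Each rule thus creates $O(1)$ names and multiplies lengths by at most a polynomial. So all exponents have polynomially many bits, and all programs have polynomial size.

Finally, apply the same step to the two ends of the whole curve, cancelling at most half of the links on each side. The result is cyclically reduced. If it contains a link, it acts hyperbolically on the tree, so it is not homotopic into a vertex space. In (a), two such curves are homotopic if and only if their cyclic words of links and names agree, which is tested by pattern matching.
\end{proof}

\section{Cutting Along a Normal Surface}\label{S:cut}

The next proposition combines Lackenby's computation of the parallelity bundle \cite[Section~9]{Lac} (see also~\cite{Bar}) with the tracing of normal curves from~\cite{SSS,EN,CLMP}. We give a proof because we need the two to be compatible.

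\begin{Proposition}\label{P:cut}
Let $S$ be a normal surface of weight $w$ in $M$ whose $k$ components are disks or annuli. Let $P$ be the union of the two copies of $S$ in $\partial(M\cut S)$, and let $R$ be the rest of this boundary. In $\poly(t,k,\log w)$ time we can compute:
\begin{enumerate}
\item a triangulation of $M\cut S$ in which $P$ and $R$ are subcomplexes;
\item a cell structure on $\partial M$ made of $R$ and, for each curve of $\partial S$, a thin annulus joining its two copies and crossed by one link;
\item for each original edge of $\partial M$, a compressed walk in this structure that is homotopic to it with fixed endpoints.
\end{enumerate}
Items 2 and 3 can also be computed for a normal multicurve on a closed surface.
\end{Proposition}
\begin{proof}
Use orbit counting to mark one normal arc on each curve of $\partial S$. The surface $S$ cuts the tetrahedra into cells, and the edges into \emph{rungs}. A cell is a \emph{slab} if it lies between two parallel normal disks and contains no marked arc. The other cells are \emph{cores}; there are $O(t+k)$ of them.

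Gluing the slabs along their common vertical faces gives an $I$-bundle over a surface $Z$ with no closed component. An edge of $\partial Z$ corresponds to a face that is either glued to a core or contained in $\partial M$. Edges of the first kind are \emph{ports}, and maximal sequences of edges of the second kind are \emph{runs}. Because of the marked arcs, every circle of $\partial Z$ contains a port. So there are $O(t+k)$ ports and runs.

The horizontal boundary of the bundle is planar, so each component of $Z$ is a sphere or a projective plane with holes. As $M$ is orientable, the bundle and its attachment to the cores are determined by three pieces of data:
\begin{itemize}
\item the cyclic sequence of directed ports and runs on each circle of $\partial Z$;
\item the grouping of the circles into components of~$Z$;
\item for each component, whether it is orientable and, if so, coherent directions for its circles.
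\end{itemize}
Adjacency of transversely oriented slabs, and adjacency of faces within a run, are given by polynomially many interval isometries. So orbit counting computes these data. We replace $Z$ by a homeomorphic surface with $O(t+k)$ triangles, in which each port and each run is one edge, and subdivide. This gives item~1. For item~2, we place each link at an endpoint of the marked arc, called the \emph{basepoint} of the curve.

For item 3, give a name to each directed rung in $\partial M$. A rung of a core is its own name. Any other rung is an interior fiber of a run, and is named by that run and its direction. Extend each end of a rung that lies on $\partial S$ to the basepoint, along the curve and without crossing the marked arc. No run has a marked arc on its side, so the homotopy class of the extended rung depends only on its name. Hence an original edge is obtained from its word of names by a substitution that also inserts the links.

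These words have known lengths. Their letters are known at the rungs of cores and next to the ends of runs. Parallel rungs inside runs give polynomially many equalities between factors at known positions. These conditions determine the words, and they are word equations with prescribed lengths. So the theorem of Plandowski and Rytter compresses the words. The same argument, one dimension lower, proves the last sentence.
\end{proof}

\section{Removing Spheres and Disks}\label{S:disks}

\begin{Proposition}\label{P:disks}
There is a sound procedure that, given a connected $M$, outputs a list of admissible manifolds such that homotopy tests for them yield a homotopy test for~$M$. It always succeeds. If $M$ is a handlebody, some accepting run outputs the empty list. If the list is empty, then $\pi_1$ of each boundary component maps to $\pi_1(M)$ through a free group.
\end{Proposition}
\begin{proof}
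Guess at most $t$ successive normal spheres and crush them. The fundamental groups of the resulting components are free factors of $\pi_1(M)$. So this changes neither contractibility of boundary curves nor homotopy between non-contractible ones.

Next, guess $O(t)$ disjoint normal disks and cut along them, obtaining a manifold~$X$. Certify that each component of $X$ having a boundary component other than a sphere is admissible, and list these components. By Theorem~\ref{T:normal}(a,b), suitable guesses exist, and they cut a handlebody into balls.

The crushed manifold is homotopy equivalent to $X$ with one link attached for each disk. Let $Y$ be $\partial X$ with the same links. The inclusion of the boundary factors through $Y$ up to homotopy, and Proposition~\ref{P:cut} converts the input curves into compressed curves in~$Y$. If the list is empty, each component of $Y$ has free fundamental group.

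Two paths in $\partial X$ with the same endpoints are homotopic in $X$ only if they are homotopic in $\partial X$. Hence a cyclically reduced curve in $Y$ that contains a link stays cyclically reduced in $X$ with its links. Such a curve is homotopic in $M$ only to other such curves, and exactly when they are homotopic in~$Y$. Proposition~\ref{P:reduce}(a) decides this case.

In the remaining case, the same proposition moves both curves into $\partial X$. Such a curve is contractible in $M$ if and only if it is contractible in $\partial X$. Two non-contractible ones are homotopic in $M$ if and only if they are homotopic in one of the listed manifolds.
\end{proof}

\section{Rigid Manifolds and Two-Sheeted Covering Spaces}\label{S:rigid}

We call an admissible $N$ \emphdef{rigid} if any two non-contractible boundary curves that are homotopic in $N$ are homotopic in $\partial N$ or both lie on toral components. A \emphdef{small cover} of $N$ is $N$ itself, a connected double cover of $N$, or a connected double cover of one of these double covers.

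\begin{Proposition}\label{P:rigid}
There is a sound procedure that, given an admissible $N$, outputs a homotopy test and certifies two properties: $N$ is rigid, and the stabilizers of any two distinct planes have Abelian intersection. It succeeds whenever all small covers of $N$ are rigid.
\end{Proposition}

The proof rests on three lemmas. Let $L(N)\subseteq H_1(\partial N;\Z)$ be the subgroup generated by the boundaries of the oriented, properly embedded annuli in~$N$.

\begin{Lemma}\label{L:null}
There is a sound procedure that computes $L(N)$ for admissible $N$, and it always succeeds.
\end{Lemma}
\begin{proof}
An integral class has Thurston norm zero if and only if it is represented by spheres, disks, tori, and annuli. Disks have null-homologous boundary, since $\partial N$ is incompressible. So $L(N)$ is the image under the boundary map of the integral classes of norm zero. By integer linear algebra, it suffices to compute the null space of $x$ in $H_2(N,\partial N;\mathbb Q)\cong\mathbb Q^b$.

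Guess a basis of the null space, and certify by Theorem~\ref{T:lac}(a) that its vectors have norm zero. To show that nothing is missing, guess at most $b$ linear forms $\ell\le x$ whose common kernel is the span of this basis. As $x$ is symmetric, each such form vanishes on the null space.

To certify $\ell\le x$, guess independent integral vectors $z_1,\dots,z_b$. Put $z=\sum z_i$, and certify that $x(z_i)=\ell(z_i)$ for all $i$ and that $x(z)=\ell(z)$. For any $y$ and small $\varepsilon>0$, the vector $z-\varepsilon y$ is a non-negative combination of the~$z_i$. Therefore
\[
\ell(z)=x(z)\le x(z-\varepsilon y)+\varepsilon x(y)\le\ell(z)-\varepsilon\ell(y)+\varepsilon x(y),
\]
which gives $\ell(y)\le x(y)$.

It remains to bound the guesses. A cohomology basis can be represented by cocycles of polynomial bit size. These are dual to normal surfaces of weight $2^{\poly(t)}$, so they have norm at most $2^{\poly(t)}$. The vertices of the polytope $\{\ell:\ell\le x\}$ are integral, and hence have polynomial bit size. We take the forms $\ell$ among them. The cone on which a given vertex equals $x$ has full dimension and is defined by differences of vertices. By Cramer's rule it contains suitable $z_i$ of polynomial bit size.
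\end{proof}

The group $L(N)$ does not see annuli with null-homologous boundary, and there are exponentially many double covers in which one might look for them. We use only a few. Fix a basis of $H^1(N;\Z/2)$. A double cover is \emphdef{sparse} if its class is a non-zero sum of at most three basis vectors. A solvable system of three linear equations has a solution with at most three non-zero coordinates. So if some class takes prescribed values, not all zero, on at most three given loops, then the class of a sparse cover does too.

We also use the standard fact that the kernel of $H_1(\partial N;\Z/2)\to H_1(N;\Z/2)$ is isotropic for the intersection form.

A properly embedded annulus is \emphdef{skew} if its boundary curves are non-contractible, are not isotopic in $\partial N$ even as unoriented curves, and do not both lie on toral components.

\begin{Lemma}\label{L:skew}
Suppose that $N$ is not rigid, or that two distinct planes have a non-Abelian common stabilizer. Then $N$ or one of its sparse double covers contains a skew annulus.
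\end{Lemma}
\begin{proof}
Under the second hypothesis, Fact~\ref{F:na} gives an element of the common stabilizer that is not carried by an annular component of $W\cap\partial N$. By Theorem~\ref{T:JSJ}, $W$ then contains an $I$-bundle whose base has negative Euler characteristic. Under the first hypothesis, Lemma~\ref{L:shape} gives such an $I$-bundle or an embedded annulus. So there are two cases.

\emph{Case 1: an embedded annulus $A$ is a homotopy between curves $f_1,f_2$ that are not homotopic in $\partial N$, and $f_1$ lies on a non-toral component $\Sigma$.} If $A$ is not skew, then $f_2$ is isotopic to $f_1^{-1}$. The annulus $A'\subset\Sigma$ between them then leaves $A$ on one side and returns on the other. Let $\delta$ be the loop formed by spanning arcs of $A$ and~$A'$. The class dual to $A$ is $0$ on $f_1$ and $1$ on~$\delta$, so some sparse cover has these values.

In that cover $A$ lifts, and the ends of a lift lie on the two different lifts of~$A'$. These are not isotopic. Otherwise, an annulus between them would cover a component of $\Sigma\cut f_1$, and $\Sigma$ would be a torus. So the lift of $A$ is skew.

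\emph{Case 2: $N$ contains an $I$-bundle over a surface $B$ with $\chi(B)<0$, whose horizontal boundary $\Phi$ is a $\pi_1$-injective subsurface of $\partial N$.} Suppose that $N$ has no skew annulus.

If $\chi(B)\le-2$, then $B$ contains a two-sided, non-peripheral simple curve that bounds neither a disk nor a M\"obius band. Its two lifts to $\Phi$ are non-peripheral and not isotopic in $\Phi$, hence not isotopic in $\partial N$. The annulus above it would be skew. So $\chi(B)=-1$.

Likewise, each annulus above $\partial B$ has isotopic boundary curves. These cobound an annulus of $\partial N$ outside~$\Phi$. The union of $\Phi$ with these annuli is closed and has Euler characteristic $-2$, so it is a component $\Sigma$ of genus two.

By isotropy, some loop on $\Sigma$ is non-zero in $H_1(N;\Z/2)$. So in some sparse cover the preimage of $\Sigma$ is connected, of genus three. A component of the preimage of the $I$-bundle has its horizontal boundary in this surface. The argument just given shows that this cover contains a skew annulus.
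\end{proof}

\begin{Lemma}\label{L:cover}
If $N$ contains a skew annulus, then for $N'=N$ or for some sparse double cover $N'$ of $N$, the group $L(N')$ is not supported on the toral components.
\end{Lemma}
\begin{proof}
Let $A$ be a skew annulus with boundary $\gamma_1-\gamma_2$, where $\gamma_1$ lies on a non-toral component~$\Sigma$. We may assume that this class has zero component in $H_1(\Sigma;\Z)$, since otherwise $N'=N$ works. Then either the curves of $\partial A$ on $\Sigma$ are separating, or $\gamma_1$ and $\gamma_2$ together separate~$\Sigma$. In both cases the components $F$ and $F'$ of $\Sigma\cut\partial A$ on the two sides of $\gamma_1$ are distinct. Neither is a disk or an annulus, and each has at most two boundary circles, so both have positive genus.

Let $V$ be the space of classes in $H^1(N;\Z/2)$ that vanish on~$\gamma_1$. Some class of $V$ is non-zero on~$F$. To see this, choose $\alpha,\beta\subset F$ that cross once. If all of $V$ vanished on them, then $\alpha+\varepsilon\gamma_1$ and $\beta+\varepsilon'\gamma_1$ would be zero in $H_1(N;\Z/2)$ for some $\varepsilon,\varepsilon'$. Their intersection number is one, contradicting isotropy. The same holds for~$F'$.

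A vector space is not the union of two proper subspaces, so one class of $V$ is non-zero on both $F$ and~$F'$. This is witnessed by its values on three loops, so some sparse cover has the same property.

In this cover, $A$ lifts to an annulus $\tilde A$. The preimages of $F$ and $F'$ are connected, and both lifts of $\gamma_1$ join them. So some closed curve in their union crosses each lift of $\gamma_1$ once and avoids the lifts of~$\gamma_2$. Its intersection number with $\partial\tilde A$ is $\pm1$, and it lies on a non-toral component.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rigid}]
Let $N'$ range over $N$, its sparse double covers, and their sparse double covers. There are $O(t^6)$ of these. Compute each $L(N')$ by Lemma~\ref{L:null}, and reject unless all are supported on toral components. If we accept, the two properties hold by Lemmas \ref{L:skew} and~\ref{L:cover}. In a rigid manifold, an annulus with a non-contractible end on a non-toral component has null-homologous boundary. So some run accepts if all small covers are rigid.

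We now build the homotopy test. By rigidity and Proposition~\ref{P:surf}, it remains to treat two non-contractible curves that lie on tori and are not homotopic in $\partial N$.

We first detect the two exceptional manifolds. By Lemma~\ref{L:shape}, $L(N)$ projects to a subgroup of rank two in the homology of a boundary torus exactly when $N=T^2\times I$. In that case, homotopy is equality in $H_1(N)$. Next, suppose that $\partial N$ is one torus and $H^1(N,\partial N;\Z/2)=\Z/2$. We test in the same way whether the corresponding double cover is $T^2\times I$. If it is, we compare one lift of $c_1$ with both lifts of~$c_2$. This covers the case $N=K\tilde\times I$.

For all other $N$, case (i) of Lemma~\ref{L:shape} does not occur on tori. Hence $L(N)$ is generated by the differences $f-f'$ of homotopic oriented fibers of~$W$. Write $c_i=k_if_i$ in the homology of its torus, with $k_i>0$ and $f_i$ primitive. We claim that $c_1$ and $c_2$ are homotopic if and only if the following three conditions hold:
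\begin{itemize}
\item $k_1=k_2$;
\item each $f_i$ lies in the rational span of the projection of $L(N)$ to its torus;
\item $f_1-f_2\in L(N)$.
\end{itemize}
They are necessary by Lemma~\ref{L:shape}. Conversely, the second condition makes $f_1$ and $f_2$ fibers. On the subgroup generated by the fibers, define a homomorphism that is $1$ on the fibers homotopic to $f_1$, is $-1$ on their reverses, and is $0$ on the others. Take its values in $\Z/2$ if $f_1$ is homotopic to its reverse, and in $\Z$ otherwise. It vanishes on $L(N)$, so it is $1$ on~$f_2$. Thus $f_2$ is homotopic to~$f_1$.
\end{proof}

\section{Cutting Along Annuli}\label{S:annuli}

\begin{Proposition}\label{P:annuli}
There is a sound procedure that, given an admissible $N$, outputs a homotopy test. It succeeds unless $N$ is an $I$-bundle over a closed surface of negative Euler characteristic.
\end{Proposition}

\subsection{Blocks, strips, and sheets}

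Let $\A$ be a union of disjoint properly embedded annuli in a connected 3-manifold~$N$. The components of $N\cut\A$ are the \emphdef{pieces}. As before, $P$ denotes the copies of the annuli in their boundaries, and $R$ the rest of their boundaries. Assume that the pieces are irreducible, and that the components of $P$ and $R$ are $\pi_1$-injective in them. This holds if $N$ is admissible and the curves of $\partial\A$ are non-contractible.

In the universal cover of $N$, the lifts of the pieces, of the annuli, and of the components of $R$ are called \emphdef{blocks}, \emphdef{strips}, and \emphdef{sheets}. The blocks and strips form the Bass--Serre tree. Within one block, we view the sheets as the vertices of a graph and the strips as its edges. A piece is \emphdef{square-free} if this graph has no loops and no multiple edges.

The \emphdef{valence} of a piece that is a solid torus is the number of strips in its block. It equals the number of its annuli times their winding number. We call $\A$ \emphdef{regular} if, in addition to the assumptions above, no piece is a solid torus of valence one.

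\begin{Lemma}\label{L:tree}
Let $\A$ be regular.
\begin{itemize}
\item[(a)] The boundary of $N$ is incompressible, and each plane meets each block in at most one sheet.
\item[(b)] A piece that is not square-free is a solid torus of valence two, or has two sheets in one block with a non-Abelian common stabilizer.
\item[(c)] Suppose that each annulus has a square-free piece on at least one side. If $g\ne1$ stabilizes two distinct planes, then it stabilizes a sheet of each.
\item[(d)] Two non-contractible curves in pieces are homotopic in $N$ if and only if they are joined by a chain of homotopies inside pieces, with intermediate curves lying in~$\A$.
\end{itemize}
\end{Lemma}
\begin{proof}
If two boundary lines of a sheet have commuting stabilizers, then the sheet covers an annulus. Suppose that the graph of a block has a loop. Its strip and its sheet then form a cylinder, which is a boundary component of the block. So the piece has a compressible boundary torus, and it is a solid torus of valence one. Hence there are no loops.

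Suppose that two strips join the same two sheets. The stabilizers of both strips preserve both sheets. If these stabilizers commute, both sheets cover annuli, and in the same way the piece is a solid torus of valence two. This proves~(b).

The universal cover of a component of $\partial N$ has a tree dual to the lifts of $\partial\A$. Since there are no loops, its map to the Bass--Serre tree is locally injective, and therefore injective. This proves~(a), and identifies each plane with a subtree.

For (c), suppose that $g$ acts hyperbolically on the tree. Its axis lies in the subtrees of both planes, and passes through a square-free block. In this block, both strips of the axis join the sheets of the two planes, which is a contradiction. So $g$ is elliptic, and it fixes a vertex in each invariant subtree.

Finally, (d) holds because an element that fixes two vertices of a tree fixes the path between them.
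\end{proof}

For a piece $X$, let $X^+$ be obtained by attaching a solid torus to each annulus of $P$ in~$X$, along an annulus that winds three times around that solid torus. Then $\partial X^+$ is homeomorphic to $\partial X$ and contains $R\cap X$. The annuli of $P$ form a regular system in $X^+$, provided that $X$ is not a solid torus of valence one. So $X^+$ is then irreducible with incompressible boundary. By Lemma~\ref{L:tree}(d), curves in $X$ are homotopic in $X^+$ if and only if they are homotopic in~$X$.

The choice of an odd winding number is what makes $X^+$ stay rigid in double covers.

\subsection{A good system of annuli}

An \emphdef{$I$-bundle piece} is a piece that is an $I$-bundle whose vertical boundary consists of its annuli of~$P$. Solid tori of valence two are examples.

\begin{Lemma}\label{L:exist}
Let $N$ be admissible, with a non-toral boundary component, and not an $I$-bundle over a closed surface. There is a regular normal system of $O(t)$ annuli, of weight $2^{O(t^2)}$, with the following properties. No annulus has $I$-bundle pieces on both sides. For every piece $X$ that is neither an $I$-bundle piece nor a solid torus, all small covers of $X^+$ are rigid.
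\end{Lemma}
\begin{proof}
Let $\A_0$ consist of the annuli in the frontier of~$W$. None is parallel to the boundary, so $\A_0$ is regular. As long as some annulus has $I$-bundle pieces on both sides, delete it. The merged piece is again an $I$-bundle piece, and no other piece changes. At most two annuli of each parallel class remain, so Theorem~\ref{T:normal}(c) gives the bounds.

Let $X$ be a piece as in the statement. It is also a piece of~$\A_0$. Call a sheet of $X$ \emph{toral} if it lies over a torus component of~$\partial X$.

\emph{Step 1. If $g\neq1$ stabilizes distinct sheets $\rho_1,\rho_2$ of a block $\tilde X$ of $X$, and $\rho_1$ is not toral, then $g$ stabilizes a strip that joins them.}

By Lemma~\ref{L:tree}(a), the sheets lie in distinct planes of~$N$. By Theorem~\ref{T:JSJ}, $g$ stabilizes a lift $\tilde W_0$ of a component $W_0$ of $W$ that meets both planes.

Suppose that $\tilde W_0$ lies in~$\tilde X$. If $W_0$ is an $I$-bundle, then $X=W_0$. If $W_0$ is Seifert, its boundary tori that meet $\partial N$ are components of $\partial X$, so $\rho_1$ is toral. Both are excluded.

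So $\tilde W_0$ lies in another block. The first strip on the path from $\tilde X$ to that block is stabilized by $g$ and crossed by both planes. It joins $\rho_1$ and~$\rho_2$.

\emph{Step 2. The piece $X$ is square-free. If $g\ne1$ stabilizes a non-toral sheet $\rho_1$ of $\tilde X$, then in $\tilde X$ it stabilizes either $\rho_1$ alone, or exactly one strip and its two sheets.}

A non-Abelian group stabilizing two sheets would, by Step~1, consist of peripheral elements of a component of~$R$. This contradicts Fact~\ref{F:na}. So $X$ is square-free, by Lemma~\ref{L:tree}(b).

By Step~1, all sheets stabilized by $g$ lie over the same non-toral component of $\partial X$, and any two are joined by a stabilized strip. A sheet is adjacent to at most two stabilized strips, and to two only if it covers an annulus. Three stabilized sheets would therefore form, with their strips, a cylinder covering a torus of~$\partial X$. So there are at most two. Since a stabilized strip has both of its sheets stabilized, the claim follows.

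\emph{Step 3. Small covers of $X^+$ are rigid.}

Let $g\ne1$ stabilize distinct planes $\Pi_1,\Pi_2$ of $X^+$, with $\Pi_1$ not toral. By Lemma~\ref{L:tree}(c), $g$ stabilizes a sheet in each. We may take these sheets in blocks of~$X$: an element stabilizing a sheet of an attached solid torus also stabilizes the neighboring sheets.

Consider the block containing the sheet of~$\Pi_1$. If $g$ stabilized none of its strips, then by Step~2 it would stabilize no other sheet anywhere. So $g$ stabilizes exactly one of its strips. This strip leads to a block $\tilde V$ of an attached solid torus, whose stabilizer is an infinite cyclic group $\langle v\rangle$ containing~$g$.

The element $v$ commutes with $g$ and permutes cyclically the three blocks adjacent to~$\tilde V$. So Step~2 applies in each of them, and $g$ fixes no further block. Hence $\Pi_1$ and $\Pi_2$ are among the three planes meeting $\tilde V$, which $v$ also permutes cyclically.

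The group of any small cover contains $v^4$, and $v^4$ still permutes these three planes cyclically. So if this group contains $g$, then the pairs $(g,\Pi_1)$ and $(g,\Pi_2)$ are conjugate in it. The corresponding curves are thus homotopic in the boundary of the cover.
\end{proof}

\subsection{The procedure}

\begin{proof}[Proof of Proposition~\ref{P:annuli}]
Guess a normal system $\A$ of $O(t)$ annuli with coordinates of polynomial bit size. Cut along it with Proposition~\ref{P:cut}, and check that the curves of $\partial\A$ are non-contractible. Assign to each piece $X$ one of two types, and verify it.
\begin{itemize}
\item[(H)] Proposition~\ref{P:disks} returns the empty list for~$X$. If $\partial X$ is a torus, then $X$ is a solid torus; compute its valence from homology, and reject if it is one.
\item[(G)] $X^+$ is admissible and is accepted by Proposition~\ref{P:rigid}. If $\partial X$ is a torus, then $X$ is admissible too.
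\end{itemize}
Finally, check that each annulus has, on at least one side, a piece of type (G) or a solid torus of valence at least three.

\emph{Success.} If all boundary components of $N$ are tori, take $\A=\emptyset$ and type~(G). Otherwise, take the system of Lemma~\ref{L:exist}. Its $I$-bundle pieces and solid tori are handlebodies, and get type~(H). The other pieces get type~(G). A solid torus that is not an $I$-bundle piece has valence at least three, so the final check is passed.

\emph{Soundness.} Consider an accepting run. Pieces of type (G) are not solid tori, so $\A$ is regular. Solid tori of valence at least three are square-free, by Lemma~\ref{L:tree}(b).

Pieces of type (G) are square-free too. Otherwise, a non-Abelian group would stabilize two sheets of one block. By Lemma~\ref{L:tree}(a) applied to $X^+$, these sheets lie in distinct planes of~$X^+$, which Proposition~\ref{P:rigid} excludes. So Lemma~\ref{L:tree}(c) applies to~$N$. Moreover, for each piece we can decide whether two curves of $R$ are homotopic in it.

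\emph{The test.} Given $c_1$ and $c_2$, answer yes if both are contractible or if they are homotopic in $\partial N$. Otherwise, answer no if one of them is contractible. Next, move both curves into $R$ using Proposition~\ref{P:reduce}(b). If this is impossible, the answer is no, by Lemma~\ref{L:tree}(c).

It remains to look for a chain as in Lemma~\ref{L:tree}(d). Each intermediate curve is homotopic to $\gamma^k$, for an oriented curve $\gamma$ of $\partial R$ and some $k>0$. By Lemma~\ref{L:shape}, $k$ is the multiplicity of~$c_1$. We compute it in the component $R_1$ of $R$ that contains~$c_1$.
\begin{itemize}
\item If $R_1$ has boundary, cyclically reduce $c_1$ in a spine of~$R_1$. If $u$ is the resulting word, its primitive root is found from the second occurrence of $u$ in~$uu$.
\item If $R_1$ is a torus, $k$ is a greatest common divisor.
\item If $R_1$ is closed and non-toral, its piece cannot have type (H), so it has type~(G). By rigidity, $c_1$ is homotopic in this piece to no curve of $\partial R$, and $k$ is irrelevant.
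\end{itemize}
Form a graph whose nodes are $c_1$, $c_2$, and the curves $\gamma^k$. Join two nodes if they lie in the same piece and are homotopic in it, or if they are the two copies of the same curve of $\partial N$. The graph has polynomial size and is built in polynomial time. The answer is yes if and only if it connects $c_1$ to~$c_2$.
\end{proof}

\section{The Case of Closed \texorpdfstring{$I$}{I}-Bundles}\label{S:closed}

When $N=\Sigma\times I$, the frontier of $W$ is empty, and we need the homeomorphism between the two ends. We obtain it by applying Proposition~\ref{P:annuli} to auxiliary manifolds.

\begin{Proposition}\label{P:closed}
There is a sound procedure that, given an admissible $N$, outputs a homotopy test. It succeeds if $N$ is an $I$-bundle over a closed surface of negative Euler characteristic.
\end{Proposition}
\begin{proof}
For a twisted bundle, guess the double cover that is a product. Every boundary curve lifts to it, and two curves are homotopic if and only if some of their lifts are. So we may assume that $\partial N$ has two components $\Sigma_0$ and $\Sigma_1$, of genus at least two, and we aim to succeed when $N$ is a product.

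Using a canonical system of loops, construct a pants decomposition $a=(a_1,\dots,a_r)$ of $\Sigma_0$ and simple curves $b_1,\dots,b_r$, all of polynomial length, such that $b_i$ cannot be homotoped off~$a_i$. Subdivide $N$ accordingly. For a multicurve $d$ on $\Sigma_0$, let $N(d)$ be obtained by attaching a solid torus along each curve of $d$, with winding number three. As for $X^+$, this manifold is admissible, and it has the same homotopies between curves of~$N$.

\emph{Certifying the product.} Guess compressed curves $a_i'$ and $b_i'$ on~$\Sigma_1$. Apply Proposition~\ref{P:annuli} to $N(a_i)$ and $N(b_i)$, and use it to check that $a_i\simeq a_i'$ and $b_i\simeq b_i'$ in~$N$.

By Theorem~\ref{T:JSJ}, all $a_i$ and $b_i$ are then homotopic into $W\cap\Sigma_0$. A boundary curve of this subsurface could be homotoped off all of them. It would thus be isotopic to some $a_i$ and yet miss $b_i$, which is impossible. So $\Sigma_0\subset W$, and $N$ is a product. Let $h\colon\Sigma_0\to\Sigma_1$ be the resulting homeomorphism.

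\emph{Computing $h$.} Guess a normal multicurve on $\Sigma_1$, and make it a subcomplex with Proposition~\ref{P:cut}. Check that its components, suitably oriented, are homotopic to the~$a_i'$. By cutting each pair of pants into two hexagons, construct a homeomorphism $h_0\colon\Sigma_0\to\Sigma_1$ that maps $a_i$ to $a_i'$, reverses the boundary orientations, and sends edges to paths of polynomial length.

Up to isotopy, $h=h_0T$, where $T$ is a product of powers of the Dehn twists along the $a_i$, with exponents~$n_i$. Guess the $n_i$ in binary, and check that $h_0T(b_i)\simeq b_i'$ for all~$i$. The map $h_0T$ acts on compressed curves by substitution. So Proposition~\ref{P:surf} performs this check, and also provides the homotopy test.

To see that the check determines $T$, we use Ivanov's inequality \cite[Lemma~4.2]{Iva}. Writing $\iota$ for the geometric intersection number, every simple curve $b$ satisfies
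\[
\iota(T(b),b)\ \ge\ \sum_{j:\,n_j\ne0}(|n_j|-2)\,\iota(b,a_j)^2 .
\]
If two choices of $T$ pass the check, their quotient fixes every~$b_i$. The inequality, applied to its cube, shows that this quotient is trivial.

\emph{Success.} Let $N$ be a product, and let $d$ be $a$ or a single curve $a_i$ or~$b_i$. The manifold $N(d)$ is a book of $I$-bundles. Its characteristic submanifold consists of the $I$-bundles over the components of $\Sigma_0\cut d$ and of one solid torus for each curve of~$d$. In particular, Proposition~\ref{P:annuli} succeeds on it.

The frontier annuli meet $\Sigma_1$ in copies of $h(d)$. By Theorem~\ref{T:normal}(c), $h(d)$ therefore has a normal representative of weight $2^{\poly(t)}$. The components of such a multicurve have straight-line programs of polynomial size~\cite{SSS,EN}. Finally, $\iota(T(b_i),b_i)=\iota(b_i',h_0(b_i))\le2^{\poly(t)}$, so Ivanov's inequality gives $|n_i|\le2^{\poly(t)}$. All guesses thus have polynomial size.
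\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $M$ is non-orientable, we pass to its orientation cover. When $c_2$ reverses orientation, the answer is no. Otherwise, the curves are homotopic if and only if a fixed lift of $c_1$ is homotopic to one of the two lifts of~$c_2$. So assume that $M$ is orientable.

Run the procedure of Proposition~\ref{P:disks}. For each manifold in its list, run the procedure of Proposition~\ref{P:annuli} or that of Proposition~\ref{P:closed}. Both are sound, and at least one succeeds. This gives a sound procedure that outputs a homotopy test for $M$ and always succeeds.

The certificate is the sequence of its guesses. It does not depend on the curves, and any accepted certificate gives the correct answer to every query. It therefore certifies positive and negative instances alike. Trying all certificates takes polynomial space and $2^{\poly(t)}$ time.
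\end{proof}

\section{Extensions}\label{S:ext}

The problem \BdContract{} of~\cite{CP} asks for more than a decision. Its input is a general position PL curve $c$ with $n$ segments. If $c$ is contractible in $M$ but not in $\partial M$, the output must include a simple curve that is non-contractible in $\partial M$ and bounds an embedded disk. We can produce this curve as well.

\begin{Theorem}\label{T:loop}
Given the certificate of Theorem~\ref{T:main}, \BdContract, including its output curve, is solved in polynomial time. Without the certificate, it is solved in polynomial space and $2^{O(t^2)}\poly(n)$ time. Here $M$ need not be orientable.
\end{Theorem}
\begin{proof}
We first reduce the search to polynomially many contractibility queries. Let $c$ be contractible in $M$ and not simple. By \cite[Lemma~8.2]{CP}, there is a set $C$ of crossings such that, in the graph traced by $c$ with vertex set $C$, every cycle is virtually strongly contractible in the sense of that paper.

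If $C$ is non-empty, smoothing $c$ at a point of $C$ splits it into two contractible curves. If $C$ is empty, \cite[Section~7]{CP} gives a pair of crossings, and two contractible curves obtained by smoothing $c$ at this pair. In both cases, $c$ lies in the normal closure of the two new curves in $\partial M$.

There are polynomially many candidates, so we find such a pair of curves by queries. If $c$ is non-contractible in $\partial M$, then so is one of the two, and we continue with that one. The number of crossings drops at each step, so we end with a simple curve. By Dehn's lemma it bounds an embedded disk. This proves the first claim.

For the second claim, we answer a query by running only Section~\ref{S:disks}, in the orientation cover. Each sphere to be crushed is found among $2^{O(t^2)}$ vectors. A vertex surface is determined, up to a factor of two, by its zero coordinates. So there are $2^{O(t^2)}$ candidates for the system of disks in Theorem~\ref{T:normal}(b). A curve is contractible if and only if, for some candidate that is a system of disks, its image in the complex $Y$ is contractible. We try the candidates one at a time.
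\end{proof}

\end{document}
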